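\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{The optimal threshold in the quantitative $(p,q)$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rolnick and Sober\'on proved a $(p,q)$ theorem for monotone functions on the convex sets of $\rr^d$ under three hypotheses: a Helly theorem, approximation by inscribed polytopes, and a fractional Helly theorem. We remove the third hypothesis and find the optimal range of $q$. If $H$ is the Helly number and $C$ is the number of vertices of the polytopes, the theorem holds for $p\ge q\ge\min\{H,(d-1)C+2\}$, and for every $d$, $H$ and $C$ this threshold is best possible. Neither remaining hypothesis can be dropped. We also show that $q\ge d+1$ suffices for the property of containing $k$ lattice points, and for all monotone functions that are homogeneous and translation invariant.
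\end{abstract}

\section{Introduction}

By Helly's theorem, finitely many convex sets in $\rr^d$ have a common point as soon as every $d+1$ of them do. Alon and Kleitman showed that a much weaker local condition still forces a transversal of bounded cardinality.

\begin{theoremp}[N. Alon and D. J. Kleitman \cite{AK}]
Let $p\ge q\ge d+1$. If among any $p$ members of a finite family of non-empty convex sets in $\rr^d$ some $q$ intersect, then the family can be pierced by $c(p,q,d)$ points.
\end{theoremp}

In quantitative Helly-type theorems, which go back to B\'ar\'any, Katchalski and Pach \cite{BKP}, the intersections are required to be large. Rolnick and Sober\'on \cite{RS} measured them by an arbitrary monotone function $f$, and attached three parameters to $f$ and a loss $\eps$. The first is a Helly number $H(f,d,\eps)$. The second is the number $C(f,d,\eps)$ of vertices that an inscribed polytope needs to keep a $(1-\eps)$-fraction of the value of $f$. Both are defined in section \ref{sec-general}. The third is a fractional Helly number $F=F(f,d,\eps)$: if an $\alpha$-fraction of the $F$-tuples of a family have an intersection with $f\ge1$, then a $\beta$-fraction of the members have an intersection with $f\ge1-\eps$, where $\beta>0$ does not depend on the family.

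\begin{theoremp}[D. Rolnick and P. Sober\'on \cite{RS}]
Suppose that $H$, $C$ and $F$ are finite for every positive loss, and let $p\ge q\ge F(f,d,\eps/2)$. Let $\ff$ be a finite family of convex sets with $f\ge1$, among any $p$ of which some $q$ have an intersection with $f\ge1$. Then there are at most $c(f,p,q,d,\eps)$ convex sets with $f\ge1-\eps$ such that each member of $\ff$ contains one of them.
\end{theoremp}

The condition on $F$ is the hard one to check, and it also dictates the range of $q$. In \cite{RS} it is verified for counting points of discrete sets and for continuous functions that have a floating body.

Later work has treated special functions or special families. For the volume, at the cost of a factor depending on $d$, the threshold for $q$ was brought to $d(d+3)/2$ by Sarkar, Xue and Sober\'on \cite{SXS}, to $3d+1$ by Jung and Nasz\'odi \cite{JN}, and to $d+1$ by Frankl, Jung and Tomon \cite{FJT}, who also cover the diameter. Frankl and Jung \cite{FJ} allow any monotone property, for boxes and other polyhedra with prescribed facet normals. For the property of containing one point of a set $S$ with finite Helly number, the threshold is at most $d+1$. This is due to B\'ar\'any and Matou\v{s}ek \cite{BM} for $S=\mathbb Z^d$. Their method was extended by Averkov and Weismantel \cite{AW} and, to separable convexity spaces, by Holmsen and Pat\'akov\'a \cite{HP}.

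Here we return to arbitrary functions and arbitrary convex sets. Our main result, Theorem \ref{thm-main}, gives the conclusion of Rolnick and Sober\'on with no assumption on $F$, whenever
\[
p\ \ge\ q\ \ge\ \min\bigl\{H(f,d,\eps/2),\ (d-1)\,C(f,d,\eps/2)+2\bigr\}.
\]
In view of the results above, one might hope for the threshold $d+1$, or at least for one that depends only on $d$. This is false: by Theorem \ref{thm-lower}, our threshold is optimal for all values of the parameters. For functions with values in $\{0,1\}$ the two theorems read as follows.

\begin{corollary}[$(p,q)$ theorem for witnesses with $k$ points]\label{cor-witness}
Fix a collection of subsets of $\rr^d$ with at most $k$ points each, called witnesses. Suppose that finitely many convex sets contain a common witness whenever every $h$ or fewer of them do. Let $p\ge q\ge\min\{h,(d-1)k+2\}$. If each member of a finite family of convex sets contains a witness, and among any $p$ members some $q$ contain a common witness, then there are at most $c(p,q,d,h,k)$ witnesses such that each member contains one of them.

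For all $d,k\ge1$ and $h\ge2$, the statement fails for every smaller $q$.
\end{corollary}

For the functions that motivated \cite{RS}, our method does reach $d+1$. Given $S\subset\rr^d$, let $\h_S(k)$ be the Helly number of the property of containing $k$ points of $S$.

\begin{corollary}[Discrete $(p,d+1)$ theorem]\label{cor-discrete}
Let $S\subset\rr^d$ satisfy $\h_S(1)<\infty$, let $k\ge1$ and let $p\ge q\ge d+1$. Suppose that each member of a finite family of convex sets contains $k$ points of $S$, and that among any $p$ members some $q$ share $k$ points of $S$. Then there are at most $c(p,q,d,k,\h_S(1))$ subsets of $S$ with $k$ points each such that every member contains one of them.
\end{corollary}

\begin{corollary}[$(p,d+1)$ theorem for intrinsic volumes]\label{cor-intrinsic}
If $f$ is the surface area, or any intrinsic volume of positive degree, then the conclusion of the theorem of Rolnick and Sober\'on holds for all $p\ge q\ge d+1$ and $0<\eps<1$.
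\end{corollary}

In \cite{RS}, the first of these needs $q\ge\h_S(k)$ when $k\ge2$, and the threshold for the surface area is an unspecified function of $d$ and $\eps$. Corollary \ref{cor-intrinsic} is a case of Theorem \ref{thm-hom}, which applies to all monotone, homogeneous, translation invariant functions.

Section \ref{sec-general} contains the general theorem. Section \ref{sec-dplus} gives conditions under which the threshold is $d+1$, and section \ref{sec-lower} gives the lower bounds. We close with remarks and open problems in section \ref{sec-remarks}.

\section{A general $(p,q)$ theorem with optimal threshold}\label{sec-general}

Let $\C_d$ be the family of convex subsets of $\rr^d$. All our functions $f:\C_d\to[0,\infty]$ are monotone under inclusion, and we call $f(K)$ the \emph{size} of $K$. We write $[n]=\{1,\dots,n\}$. For sets $K_1,\dots,K_n$ and a set or tuple $I$ of indices, we put $K_I=\bigcap_{i\in I}K_i$, with $K_\emptyset=\rr^d$. The following notions are those of \cite{RS}.

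\begin{definition}
Let $0\le\eps<1$.
\begin{itemize}
\item $H(f,d,\eps)$ is the least $h\ge1$ with this property: for every $\lambda>0$, if any $h$ or fewer members of a finite family $\ff\subset\C_d$ have an intersection of size at least $\lambda$, then $f(\cap\ff)\ge(1-\eps)\lambda$.
\item $C(f,d,\eps)$ is the least $k\ge1$ with this property: for every $\lambda>0$, each convex set of size at least $\lambda$ contains a polytope with at most $k$ vertices and size at least $(1-\eps)\lambda$.
\end{itemize}
We say that $f$ \emph{admits a Helly theorem} if the first number is finite for all $\eps>0$, and that $f$ \emph{can be approximated by inscribed polytopes} if the second one is.
\end{definition}

\begin{definition}
A finite family $\ff\subset\C_d$ has the \emph{$(p,q)$ property} if its members have size at least $1$, and among any $p$ of them some $q$ have an intersection of size at least $1$. We denote by $\tau_{(f,\lambda)}(\ff)$ the least number of convex sets of size at least $\lambda$ such that each member of $\ff$ contains one of them.
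\end{definition}

\begin{theorem}[Quantitative $(p,q)$ theorem]\label{thm-main}
Let $f$ be a monotone function that admits a Helly theorem and can be approximated by inscribed polytopes. Let $0<\eps'<\eps<1$ and
\[
p\ge q\ge\min\{H(f,d,\eps'),\ (d-1)C(f,d,\eps')+2\}.
\]
Then $\tau_{(f,1-\eps)}(\ff)\le c(f,p,q,d,\eps,\eps')$ for every family $\ff$ with the $(p,q)$ property.

Moreover, if $H(f,d,0)\le h$, $C(f,d,0)\le k$ and $p\ge q\ge\min\{h,(d-1)k+2\}$, then every family with the $(p,q)$ property satisfies $\tau_{(f,1)}(\ff)\le c(p,q,d,h,k)$.
\end{theorem}

The proof has two stages. We first obtain colorful and fractional Helly theorems for tuples of some large length $r$. A Ramsey argument then takes us from $q$-tuples to $r$-tuples, and this is where the threshold arises.

For the rest of the section, fix $0<\theta\le1$ and integers $h\ge H(f,d,1-\theta)$ and $k\ge C(f,d,1-\theta)$. Let $r=r(d,h,k)$ be the least positive integer with
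\begin{equation}\label{eq-r}
(hr+1)^{dk}(h-1)^r<h^r .
\end{equation}
We use three simple facts repeatedly.

\begin{itemize}
\item[(A)] \emph{Shrinking.} Suppose that polytopes $P_I\subset K_I$ have been chosen for finitely many $I$. Replacing each $K_i$ by $\conv\bigcup_{I\ni i}P_I$ turns it into a polytope inside the original set, and keeps the inclusions $P_I\subset K_I$.
\item[(B)] \emph{Halfspaces.} Let $\G$ be a finite family of polytopes with $f(\cap\G)<\theta\lambda$, where $0<\lambda\le f(\rr^d)$. Then there are $h$ closed halfspaces, not necessarily distinct, each containing a member of $\G$, whose intersection has size less than $\lambda$. To see this, write each member as a finite intersection of closed halfspaces and apply the definition of $H$ to all these halfspaces.
\item[(C)] \emph{Patterns.} Given $n$ closed halfspaces in $\rr^d$, the \emph{pattern} of a point records which of them contain it. There are at most $\sum_{i\le d}\binom ni\le(n+1)^d$ patterns. Indeed, after a small outward shift of the boundaries, representatives of the patterns lie in different open cells of a hyperplane arrangement. In particular, $d+1$ halfspaces have fewer than $2^{d+1}$ patterns.
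\end{itemize}

In each lemma below, the conclusion is trivial if one of the polytopes chosen in the proof is empty. So we assume that they are non-empty, and list their vertices with repetitions when convenient.

The first lemma counts patterns, in the spirit of Matou\v{s}ek \cite{Mat}.

\begin{lemma}[Colorful Helly theorem]\label{lem-colorful}
Let $\ff_1,\dots,\ff_r$ be finite non-empty families of convex sets. If $f(F_1\cap\dots\cap F_r)\ge\lambda>0$ for all choices $F_i\in\ff_i$, then $f(\cap\ff_i)\ge\theta^2\lambda$ for some $i$.
\end{lemma}

\begin{proof}
In each colorful intersection choose a polytope with at most $k$ vertices and size at least $\theta\lambda$, and shrink the sets as in (A). Suppose the conclusion fails. By (B), for each $i$ there are halfspaces $\gamma_{i,1},\dots,\gamma_{i,h}$, each containing a member of $\ff_i$, whose intersection has size less than $\theta\lambda$.

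For every $\sigma\in[h]^r$, the set $\bigcap_i\gamma_{i,\sigma_i}$ contains one of the chosen polytopes, say $P_\sigma$. Call the list of patterns of its $k$ vertices the type of $\sigma$. By (C) there are at most $(hr+1)^{dk}$ types. The type determines which halfspaces contain $P_\sigma$, and for each $i$ at least one $\gamma_{i,l}$ does not. So at most $(h-1)^r$ vectors $\sigma$ have the same type, which contradicts \eqref{eq-r}.
\end{proof}

Next we show that the third hypothesis of \cite{RS} follows from the other two. The passage from colorful to fractional theorems is due to Holmsen \cite{Hol}, and Jung \cite{Jung} adapted it to statements with a loss. We give the argument in the form we need.

\begin{lemma}[Fractional Helly theorem]\label{lem-fractional}
For $0<\alpha\le1$ there is a $\beta=\beta(\alpha,h,r)>0$ with the following property. Let $K_1,\dots,K_n$ be convex sets, not necessarily distinct, with $f(K_I)\ge\lambda>0$ for at least $\alpha n^r$ tuples $I\in[n]^r$. Then $f(K_U)\ge\theta^5\lambda$ for some $U\subset[n]$ with $|U|\ge\beta n$.
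\end{lemma}

\begin{proof}
Put $\alpha_r=\alpha$, $\alpha_{i-1}=\frac{\alpha_i}2\left(\frac{\alpha_i}{4h}\right)^r$ and $\beta=\alpha_1/4$. Suppose the conclusion fails. Then every set of at least $\beta n$ indices has a non-empty subset $B$ with $|B|\le h$ and $f(K_B)<\theta^4\lambda$.

Call a tuple $I$ \emph{small} if $f(K_I)<\theta^2\lambda$. If $|U|\ge2\beta n$, we can greedily find at least $|U|/(2h)$ disjoint sets $B$ as above inside $U$. By Lemma \ref{lem-colorful} at level $\theta^2\lambda$, the product of any $r$ of them, repetitions allowed, contains a small tuple. These products are disjoint, so $U^r$ contains at least $(|U|/(2h))^r$ small tuples.

Let $E_r$ be the set of tuples in the hypothesis. For $i=r,\dots,0$ we construct $E_i\subset[n]^i$ and non-empty $A_{i+1},\dots,A_r\subset[n]$ such that
\[
|E_i|\ge\alpha_in^i,\qquad f(K_{A_j})<\theta^2\lambda\ \ (j>i),\qquad E_i\times A_{i+1}\times\dots\times A_r\subset E_r .
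\]
Given $E_i$ with $i\ge1$, let $U_\sigma=\{j:(\sigma,j)\in E_i\}$ for $\sigma\in[n]^{i-1}$. At least $\frac{\alpha_i}2n^{i-1}$ tuples $\sigma$ have $|U_\sigma|\ge\alpha_in/2\ge2\beta n$. For each of them, $U_\sigma^r$ contains at least $(\alpha_in/(4h))^r$ small tuples. By averaging, one small tuple lies in $U_\sigma^r$ for at least $\alpha_{i-1}n^{i-1}$ tuples $\sigma$. Let $A_i$ be its set of entries and let $E_{i-1}$ consist of those $\sigma$.

In the end $A_1\times\dots\times A_r\subset E_r$, which contradicts Lemma \ref{lem-colorful}.
\end{proof}

The existence of weak nets is proved in \cite{RS}, following \cite{ABFK}. We include a short proof to make the dependence on the parameters explicit. It uses B\'ar\'any's colorful Carath\'eodory theorem \cite{Bar}: a point that lies in the convex hull of each of $d+1$ sets in $\rr^d$ lies in the convex hull of $d+1$ points, one from each set.

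\begin{lemma}[Weak nets]\label{lem-nets}
Let $T_1,\dots,T_n$ be convex sets of size at least $\lambda>0$, let $0<\delta\le1$ and put $t=k(d+1)$. There are at most $(ht/\delta)^t$ convex sets of size at least $\theta^2\lambda$ such that every convex set containing $T_i$ for at least $\delta n$ indices $i$ contains one of them.
\end{lemma}

\begin{proof}
Write $T(A)=\conv\bigcup_{i\in A}T_i$, and let $U\subset[n]$ be non-empty. Any $h$ sets $A\subset U$ with $|A|>(1-1/h)|U|$ share an index. Hence the corresponding sets $T(A)$ all contain one polytope $Z_U$ with at most $k$ vertices and size at least $\theta^2\lambda$. By Carath\'eodory's theorem, each such $A$ has a subset $B$ with $|B|\le t$ and $Z_U\subset T(B)$. Greedily, we find at least $|U|/(ht)$ disjoint such sets $B$.

Take any $t$ of them, repetitions allowed, and use $d+1$ for each vertex of $Z_U$. By the colorful Carath\'eodory theorem, their product contains a tuple $I$ with $Z_U\subset T(I)$. So $U^t$ contains at least $(|U|/(ht))^t$ such tuples.

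Now choose sets one at a time. Suppose a convex set $K$ contains $T_i$ for all $i\in U$, where $|U|\ge\delta n$, but contains no set chosen so far. Then choose $Z_U$. Since $T(I)\subset K$ for $I\in U^t$, the number of tuples $I\in[n]^t$ for which $T(I)$ contains a chosen set grows by at least $(\delta n/(ht))^t$. Thus there are at most $(ht/\delta)^t$ steps.
\end{proof}

With these tools, the method of Alon and Kleitman reduces the problem to a statement about a bounded number of sets.

\begin{lemma}\label{lem-reduction}
Let $p\ge q$, $N\ge q$ and $0<\lambda\le1$. Assume that
\begin{itemize}
\item[$(*)$] among any $N$ convex sets, every $q$ of which have an intersection of size at least $1$, there are $r$ with an intersection of size at least $\lambda$.
\end{itemize}
Then $\tau_{(f,\theta^7\lambda)}(\ff)\le c(p,q,N,d,h,k)$ for every family $\ff$ with the $(p,q)$ property.
\end{lemma}

\begin{proof}
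Color the $q$-subsets of $\ff$ according to whether their intersection has size at least $1$. By Ramsey's theorem there is a $p'=p'(p,q,N)$ such that any $p'$ members include $\max\{N,p\}$ whose $q$-subsets all have one color. By the $(p,q)$ property and $(*)$, some $r$ of these have an intersection of size at least $\lambda$. A sequence of $p'r$ members has $r$ equal terms or $p'$ distinct terms, so it also has $r$ terms with an intersection of size at least $\lambda$.

Let $K_1,\dots,K_n$ be any sequence of members of $\ff$. Sampling $p'r$ indices independently and taking a union bound, we see that the hypothesis of Lemma \ref{lem-fractional} holds with $\alpha=\binom{p'r}{r}^{-1}$. Let $\beta$ be the resulting constant. Let $\mathcal T$ be the finite collection of intersections of subfamilies of $\ff$ that have size at least $\theta^5\lambda$. For every rational probability distribution on $\ff$, some set of $\mathcal T$ then lies in members of total weight at least $\beta$.

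By linear programming duality, there is a rational probability distribution on $\mathcal T$ such that each member of $\ff$ contains sets of total weight at least $\beta$. Clear denominators and apply Lemma \ref{lem-nets} with $\delta=\beta$.
\end{proof}

We come to the main step. The idea of using Ramsey theory to produce $d+1$ halfspaces with all possible patterns is from B\'ar\'any and Matou\v{s}ek \cite{BM}; see also \cite{HP}. They have one point in each intersection and work with color classes. We have several points and work with one ordered sequence. A $q$-set of indices cuts the sequence into $q+1$ gaps, and we count how many gaps one point can be responsible for.

\begin{lemma}\label{lem-gaps}
Let $\ell,m\ge1$ and $q\ge(d-1)\ell+2$. There is an $N=N(q,m,h,\ell)$ with the following property. Let $K_1,\dots,K_N$ be convex sets such that, for every $q$-set $I$, the set $K_I$ contains a polytope with at most $\ell$ vertices and size at least $\lambda>0$. Then $f(K_J)\ge\theta\lambda$ for some $m$-set $J$.
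\end{lemma}

\begin{proof}
Let $x_I^1,\dots,x_I^\ell$ be the vertices of the polytope in $K_I$. By (A) we may assume that the $K_i$ are polytopes. Suppose the conclusion fails. By (B), for each $m$-set $J$ there are halfspaces $\gamma_{J,1},\dots,\gamma_{J,h}$, each containing some $K_j$ with $j\in J$, whose intersection has size less than $\lambda$. So for all $I$ and $J$ there is a pair $(s,l)\in[\ell]\times[h]$ with $x_I^s\notin\gamma_{J,l}$.

Given $Z=\{z_1<\dots<z_{q+m}\}\subset[N]$ and $g\in\{0,\dots,q\}$, choose such a pair $(s_g,l_g)$ for $J=\{z_{g+1},\dots,z_{g+m}\}$ and $I=Z\setminus J$. Color $Z$ by the list of these $q+1$ pairs. If $N$ is large, Ramsey's theorem gives a set $W$ of $q(m+1)$ indices whose $(q+m)$-subsets all have the same color $(s_g,l_g)_{g=0}^q$. Thus, for any $q$-set $I\subset W$ and $m$-set $J\subset W$,
\begin{equation}\label{eq-gap}
x_I^{s_g}\notin\gamma_{J,l_g}\quad\text{if $g$ elements of $I$ precede $J$ and the other $q-g$ follow $J$.}
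\end{equation}

For $s\in[\ell]$, let $E_s=\{e\in[q]:s_{e-1}=s\text{ or }s_e=s\}$. If the sequence $s_0,\dots,s_q$ takes $\kappa\le\ell$ values, it changes value at least $\kappa-1$ times. Therefore
\[
\sum_s|E_s|=\sum_{e=1}^q|\{s_{e-1},s_e\}|\ge q+\kappa-1\ge d\kappa+1 .
\]
Only $\kappa$ of the sets $E_s$ are non-empty, so we can fix $s$ and $E\subset E_s$ with $|E|=d+1$.

Split $W$ into consecutive blocks $B_1<\dots<B_q$ of $m+1$ indices each. For $e\notin E$, fix any $a_e\in B_e$. For $e\in E$, put
\[
\begin{array}{lll}
a_e=\min B_e, & \gamma_e=\gamma_{B_e\setminus\{a_e\},\,l_e} & \text{if } s_e=s,\\[2pt]
a_e=\max B_e, & \gamma_e=\gamma_{B_e\setminus\{a_e\},\,l_{e-1}} & \text{otherwise (so that } s_{e-1}=s),
\end{array}
\]
and choose $b_e\in B_e\setminus\{a_e\}$ with $K_{b_e}\subset\gamma_e$.

For $T\subset E$, consider $I=\{b_e:e\in T\}\cup\{a_e:e\in[q]\setminus T\}$. If $e\in T$, then $x_I^s\in K_{b_e}\subset\gamma_e$. If $e\in E\setminus T$, then $x_I^s\notin\gamma_e$ by \eqref{eq-gap}. So the $d+1$ halfspaces $\gamma_e$ have $2^{d+1}$ patterns, which contradicts (C).
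\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $\theta<1$ with $\theta^8(1-\eps')\ge1-\eps$, and let $h,k,r$ be as above. If $q\ge H(f,d,\eps')$, then $(*)$ holds with $N=\max\{q,r\}$ and $\lambda=1-\eps'$. If $q\ge(d-1)C(f,d,\eps')+2$, then Lemma \ref{lem-gaps} with $\ell=C(f,d,\eps')$ and $m=r$ gives $(*)$ with $\lambda=\theta(1-\eps')$. In both cases Lemma \ref{lem-reduction} finishes the proof. For the second statement, use the same argument with $\theta=1$, $\eps'=0$ and $\ell=k$.
\end{proof}

The positive part of Corollary \ref{cor-witness} is the second statement of the theorem, applied to the indicator of containing a witness.

\section{Conditions for the threshold $d+1$}\label{sec-dplus}

The constant in the second part of Theorem \ref{thm-main} depends on $f$ only through $h$ and $k$. This lets us collect points of $S$ one at a time.

\begin{proof}[Proof of Corollary \ref{cor-discrete}]
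For $X\subset S$ with $|X|<k$, let $f_X$ be the indicator of meeting $S\setminus X$. Clearly $C(f_X,d,0)=1$. The points of $X$ cut $\rr^d\setminus X$ into $|X|+1$ intervals of the lexicographic order, and these are convex. Suppose the intersection of a finite family of convex sets misses $S\setminus X$. For each interval $Y$, some $\h_S(1)$ or fewer members then have an intersection that misses $S\cap Y$. Hence $H(f_X,d,0)\le k\,\h_S(1)$. By Theorem \ref{thm-main}, one constant $c_0$ bounds $\tau_{(f_X,1)}$ for all such $X$ and all families with the $(p,q)$ property for $f_X$.

The members of our family that contain $X$ have this property. So there are at most $c_0$ points of $S\setminus X$ such that each of these members contains one of them. Starting from $X=\emptyset$ and iterating $k$ times, we obtain at most $c_0^k$ sets of $k$ points, as required.
\end{proof}

This covers every discrete $S$ with $\h_S(k)<\infty$, which is the hypothesis of \cite{RS}. Indeed, if $S$ is discrete and $\h_S(1)=\infty$, then by Hoffman \cite{Hof} there are arbitrarily large finite sets $V$ in convex position with $S\cap\conv V=V$. The sets $\conv(V\setminus\{v\})$, with $v$ outside a fixed $(k-1)$-subset of $V$, show that $\h_S(k)\ge|V|-k+1$.

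We turn to functions that scale well. A \emph{$t$-homothet} of $K$ is a set $tK+x$ with $t>0$ and $x\in\rr^d$.

\begin{theorem}[Homogeneous $(p,d+1)$ theorem]\label{thm-hom}
Let $a>0$ and let $f$ be monotone, with $f(\emptyset)=0$ and $f(tK+x)=t^af(K)$ for all $K$, $x$ and $t>0$. Assume that $f(K)$ is the supremum of the sizes of the polytopes in $K$. Then for $p\ge q\ge d+1$ and $0<\eps<1$, every family with the $(p,q)$ property satisfies $\tau_{(f,1-\eps)}(\ff)\le c(p,q,d,a,\eps)$.
\end{theorem}

The assumption on the supremum is automatic for bounded $K$, and only fixes the meaning of $f$ on unbounded sets. With this convention, Corollary \ref{cor-intrinsic} follows. We begin with a standard approximation lemma. In this section $B$ is the Euclidean unit ball.

\begin{lemma}\label{lem-approx}
For $0<\sigma<1$ there is a $D=D(d,\sigma)\ge d+1$ such that the following hold for every non-empty compact convex set $L\subset\rr^d$.
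\begin{itemize}
\item[(i)] Some polytope $P\subset L$ with at most $D$ vertices contains a $\sigma$-homothet of $L$.
\item[(ii)] If $L$ is the intersection of a finite family of convex sets, then some $D$ or fewer members have their intersection inside a $\sigma^{-1}$-homothet of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
By John's theorem we may assume that $B\subset L\subset dB$ within the affine hull of $L$. Let $P$ be the convex hull of a $(1-\sigma)$-net of $L$ of bounded cardinality. Then $\sigma L+(1-\sigma)L=L\subset P+(1-\sigma)L$, so $\sigma L\subset P$ by comparing support functions. This proves (i).

Now $L\subset\sigma^{-1}P\subset\sigma^{-1}L$, and $\sigma^{-1}P$ is an intersection of boundedly many closed halfspaces of $\rr^d$. Apply Helly's theorem to the family together with the complement of one such halfspace. It shows that the halfspace contains the intersection of at most $d+1$ members. Collecting these members proves (ii).
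\end{proof}

The next lemma replaces Lemma \ref{lem-gaps} and does not involve $f$. Two of its ingredients, the removal of small polyhedra and the final compactness argument, are adapted from \cite{FJT}.

\begin{lemma}\label{lem-homothet}
For $m\ge1$ and $0<\sigma<1$ there is an $N=N(d,m,\sigma)$ with the following property. If $K_1,\dots,K_N$ are polytopes in $\rr^d$ with a common point, then there are an $m$-set $A$ and a $(d+1)$-set $I$ such that $K_A$ contains a $\sigma$-homothet of $K_I$.
\end{lemma}

\begin{proof}
We may assume that there is a common interior point. Otherwise, add $[-\rho,\rho]^d$ to each set, and let $\rho\to0$ along a sequence for which $A$ and $I$ are constant and the translation vectors converge.

Let $b=D(d,1/2)$. For each $(b+1)$-set $J$, apply Lemma \ref{lem-approx}(ii) to the halfspaces that define the $K_j$, $j\in J$. We get halfspaces $\gamma_{J,l}\supset K_{j(J,l)}$, with $l\in[b]$ and $j(J,l)\in J$, whose intersection $Q_J$ lies in a translate of $2K_J$. Choose $a(J)\in J$ different from all $j(J,l)$, and put $J^-=J\setminus\{a(J)\}$. Then $K_{J^-}\subset Q_J$.

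For a $b$-set $G$, let $E_G$ be the John ellipsoid of $K_G$. In coordinates where $E_{J^-}=B$ we have $B\subset Q_J$ and $K_J\subset dB$. Consequently, in these coordinates,
\begin{equation}\label{eq-john}
Q_J\subset4dB,\qquad\text{and $K_J$ contains a ball of radius $1/2$.}
\end{equation}

Choose $n_0$ so that every coloring of the $(d+b+1)$-subsets of an $n_0$-set with $b^{d+1}$ colors has a monochromatic set of $(d+1)(b+1)$ elements. Put $\nu=\binom{n_0}{b+1}$, $n=2^d\nu$ and $R=16dn$. Call $J$ \emph{good} if, for some $(d+1)$-set $I\ni a(J)$, the set $K_I$ lies in the dilate of $E_{J^-}$ by the factor $R$ about its center.

We claim that every $n_0$-set $V\subset[N]$ contains a good set. Suppose that $V$ does not. Let $I,J\subset V$ with $|I|=d+1$, $|J|=b+1$ and $a(J)\in I$, and use the coordinates of \eqref{eq-john}. There is an $x\in K_I$ with $|x|>R$. The $n+1$ sets
\[
(1-t)(K_I\cap Q_J)+tx,\qquad t=0,\tfrac1{2n},\dots,\tfrac n{2n},
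\]
lie in $K_I$. They are disjoint, since they lie in balls of radius $4d$ whose centers are more than $8d$ apart. Hence $\vol(K_I\cap Q_J)\le\frac{2^d}{n+1}\vol(K_I)<\vol(K_I)/\nu$. So for each $I$ there is a point $z_I\in K_I$ that avoids $Q_J$ for all $J\subset V$ with $a(J)\in I$.

Given a $(d+b+1)$-set $Z\subset V$ and $e\in[d+1]$, let $J$ consist of the $b+1$ consecutive elements of $Z$ that start with the $e$-th, and let $I=(Z\setminus J)\cup\{a(J)\}$. Choose $l_e$ with $z_I\notin\gamma_{J,l_e}$, and color $Z$ by $(l_1,\dots,l_{d+1})$. Split a monochromatic set into consecutive $(b+1)$-sets $J_1<\dots<J_{d+1}$. Form $I$ by taking either $a(J_e)$ or $j(J_e,l_e)$ from each $J_e$. Then $z_I\in\gamma_{J_e,l_e}$ exactly when the second choice is made. This contradicts (C) and proves the claim.

By double counting, at least $\binom N{b+1}/\nu$ sets are good. So some $b$-set $G$ equals $J^-$ for at least $(N-b)/((b+1)\nu)$ good sets $J$. Use coordinates with $E_G=B$, and put $M_j=K_j\cap RB$ for each of the distinct indices $j=a(J)$ so obtained. Each $M_j$ contains $K_I$ for some $(d+1)$-set $I$. It also contains $K_J$, and hence a ball of radius $1/2$.

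The non-empty compact convex subsets of $RB$ form a compact space in the Hausdorff metric, and $R$ depends only on $d$. So for large $N$ there is an $m$-set $A$ such that the sets $M_j$, $j\in A$, are within distance $(1-\sigma)/2$ of each other. Let $M$ be one of them, with $y+\frac12B\subset M$. For $j\in A$,
\[
\sigma M+(1-\sigma)y+\tfrac{1-\sigma}2B\ \subset\ M\ \subset\ M_j+\tfrac{1-\sigma}2B .
\]
Cancelling the ball gives $\sigma M+(1-\sigma)y\subset K_A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hom}]
Choose $\sigma<1$ so that $\theta=\sigma^{a+1}$ satisfies $\theta^8\ge1-\eps$, and let $D=D(d,\sigma)$. A set of size at least $\lambda>0$ contains a non-empty polytope of size at least $\sigma\lambda$. So $C(f,d,1-\theta)\le D$ by Lemma \ref{lem-approx}(i).

Suppose that any $D$ or fewer members of a finite family have an intersection of size at least $\lambda$. By (A) we can shrink the members to polytopes with the same property at level $\sigma\lambda$. They have a common point by Helly's theorem, and their intersection has size at least $\theta\lambda$ by Lemma \ref{lem-approx}(ii). Thus $H(f,d,1-\theta)\le D$.

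Finally, given sets as in $(*)$, shrink them to polytopes any $d+1$ of which have an intersection of size at least $\sigma$. Again there is a common point. Lemma \ref{lem-homothet} with $m=r(d,D,D)$ gives $(*)$ with $\lambda=\theta$ for large $N$, and Lemma \ref{lem-reduction} applies.
\end{proof}

\section{Optimality of the threshold and of the hypotheses}\label{sec-lower}

\begin{theorem}[Lower bound]\label{thm-lower}
Let $d,k\ge1$, $h\ge2$ and $q_0=\min\{h,(d-1)k+2\}$. There is a monotone $f:\C_d\to\{0,1\}$ with $H(f,d,0)\le q_0$ and $C(f,d,0)\le k$ that has the following property. For every $n\ge q_0$ there are convex sets $K_1,\dots,K_n$ such that $f(K_I)=1$ if and only if $|I|<q_0$.
\end{theorem}

These sets have the $(p,q)$ property whenever $q<q_0$ and $p\ge q$, yet $\tau_{(f,\lambda)}\ge n/(q_0-1)$ for every $\lambda>0$. So the thresholds in Theorem \ref{thm-main} and Corollary \ref{cor-witness} cannot be lowered, even for $p=q$ and an arbitrarily large loss.

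\begin{proof}
If $q_0\le d+1$, let $f$ be the indicator of meeting a fixed flat of dimension $q_0-1$, and take $n$ hyperplanes of that flat in general position.

Now let $q_0\ge d+2$. Then $d\ge2$, and $\ell=\lceil(q_0-2)/(d-1)\rceil$ satisfies $2\le\ell\le k$. Choose $d_1,\dots,d_\ell\in\{2,\dots,d\}$ with $\sum_s(d_s-1)=q_0-2$. Our witnesses will be chains of $\ell$ points, in which consecutive points are coupled through one coordinate each.

\medskip\noindent\emph{Coordinates.}
Put $e_s=d_s-1$ for $s\in\{1,\ell\}$ and $e_s=d_s-2$ otherwise, so that
\begin{equation}\label{eq-count}
e_1+\dots+e_\ell+(\ell-1)=q_0-1 .
\end{equation}
We write a point of $V_s=\rr^{d_s}$ as $(u,v,\pi)$. Here the real coordinate $u$ is present only if $s>1$, and $v$ only if $s<\ell$. The remaining coordinates are the non-leading coefficients of a monic polynomial $\pi$ of degree $e_s$. Conditions and terms involving an absent coordinate are omitted throughout. Let $\|\pi\|$ be the sum of the absolute values of the non-leading coefficients, and put
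\[
Q_s=[-2^d,2^d]^{d_s},\qquad \Gamma_s=\{(u,v,\pi)\in V_s:\ u,v\ge2+\|\pi\|\}.
\]

There are polytopes $R_1,\dots,R_\ell\subset\rr^d$ and affine maps $A_s:\rr^d\to V_s$ such that
\begin{equation}\label{eq-place}
A_s\text{ maps $R_s$ bijectively onto $Q_s$},\qquad A_s(R_{s'})\subset\Gamma_s\quad(s'\ne s).
\end{equation}
To find them, take distinct unit vectors $y_1,\dots,y_\ell$, and a vector $w_s$ in the open cone $\{u,v>\|\pi\|\}$ of $V_s$. The map $x\mapsto-\langle x,y_s\rangle w_s$ sends all $y_{s'}-y_s$ with $s'\neq s$ into this cone. So does a nearby surjective linear map $L_s$. Let $L_s'$ be a linear right inverse of $L_s$, and put $A_s(x)=\Lambda L_s(x-y_s)$ and $R_s=y_s+\Lambda^{-1}L_s'(Q_s)$. On $R_{s'}$ we have $A_s=\Lambda L_s(y_{s'}-y_s)+O(1)$, so \eqref{eq-place} holds for large $\Lambda$. For $x\in R_s$ we write $u(x)$ and $v(x)$ for the coordinates of $A_s(x)$.

\medskip\noindent\emph{The function.}
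Let $M_n=2^{n+2}(2n)^d$ and
\[
g_{n,i}=\bigl(2^{-n}+M_n^{-i},\ -2^{-n}+M_n^{\,i-n-1}\bigr),\qquad n\ge1,\ i\in[n].
\]
These points, together with the origin, form a compact subset of $\rr^2$. Let $\Delta$ be the set of points that are coordinatewise at most one of its points. Then $\Delta$ is closed. A \emph{chain} is a sequence $x_1\in R_1,\dots,x_\ell\in R_\ell$ with
\[
(v(x_s),u(x_{s+1}))\in\Delta\qquad\text{for all } s<\ell .
\]
Let $f$ be the indicator of containing a chain. Clearly $C(f,d,0)\le\ell\le k$.

\medskip\noindent\emph{The families.}
Fix $n$ and write $M=M_n$, $\bar u=u+2^{-n}$ and $\bar v=v-2^{-n}$. For $t\in[n]$, let $K_t$ be the set of $x\in\rr^d$ such that, for every $s$, the point $A_s(x)=(u,v,\pi)$ satisfies
\begin{equation}\label{eq-Kt}
\bar u\ge0,\qquad\bar v\ge0,\qquad|\pi(t/n)|\le M^{n+1-t}\,\bar u+M^t\,\bar v .
\end{equation}
This set is convex. All points of $\Gamma_s$ satisfy \eqref{eq-Kt}, so for $x\in R_s$ only the condition with index $s$ has to be checked.

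Take any $q_0-1$ indices. By \eqref{eq-count} we can list them in increasing order as
\[
T_1<i_1<T_2<i_2<\dots<i_{\ell-1}<T_\ell,
\]
where $T_s$ is a set of $e_s$ indices. Define $x_s\in R_s$ by
\[
\bar u=M^{i_{s-1}-n-1},\qquad\bar v=M^{-i_s},\qquad\pi(z)=\prod_{t\in T_s}(z-t/n).
\]
This is a chain, because $(v(x_s),u(x_{s+1}))=g_{n,i_s}$. Let $t$ be one of our indices. If $t\in T_s$, then $\pi(t/n)=0$. Otherwise $t\le i_{s-1}$ or $t\ge i_s$, and the last right-hand side in \eqref{eq-Kt} is at least $1\ge|\pi(t/n)|$. So the chain lies in all $q_0-1$ sets.

Conversely, let $x_1,\dots,x_\ell$ be a chain that lies in at least one $K_t$, and let $\pi_1,\dots,\pi_\ell$ be its polynomials. For $s<\ell$ we have $v(x_s)\ge2^{-n}$ and $u(x_{s+1})\ge-2^{-n}$. The origin and the points $g_{n',i}$ with $n'>n$ have first coordinate less than $2^{-n}$. Those with $n'<n$ have second coordinate less than $-2^{-n}$. Hence $(v(x_s),u(x_{s+1}))\le g_{n,i_s}$ for some $i_s\in[n]$.

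Suppose that the chain lies in $K_t$ with $t\notin\{i_1,\dots,i_{\ell-1}\}$. Let $s$ be the least index with $i_s>t$, or $s=\ell$ if there is none. Then $i_{s-1}<t$ if $s>1$, so \eqref{eq-Kt} gives
\[
|\pi_s(t/n)|\le M^{i_{s-1}-t}+M^{t-i_s}\le2/M<(2n)^{-d}.
\]
Therefore $\pi_s$ has a complex root at distance less than $1/(2n)$ from $t/n$. Each root serves at most one $t$. By \eqref{eq-count}, the chain lies in at most $q_0-1$ of the sets.

\medskip\noindent\emph{The Helly number.}
Let $\ff$ be a finite non-empty family of convex sets, any $q_0$ or fewer of which contain a common chain. By (A) we may assume that they are polytopes. Put $L=\cap\ff$ and $X_1=R_1$. As long as $s<\ell$ and $L\cap X_s\neq\emptyset$, let $v_s$ be the minimum of $v$ on $L\cap X_s$, and put
\[
X_{s+1}=\{x\in R_{s+1}:(v_s,u(x))\in\Delta\},\qquad Y_s=\{x\in R_s:v(x)<v_s\}.
\]
These sets are convex, and $X_{s+1}$ is compact. If we reach a point of $L\cap X_\ell$, then it forms a chain in $L$ together with the minimizers, and we are done.

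We claim that, whenever $X_{s+1}$ is defined, there is a subfamily $\G_s$ with at most $1+\sum_{i\le s}(d_i-1)$ members such that every chain in $\cap\G_s$ has $x_{s+1}\in X_{s+1}$. Take $\G_0=\emptyset$. For $s\ge1$, the sets $X_s$, $Y_s$ and $K\cap R_s$ ($K\in\ff$) lie in a flat of dimension $d_s$ and have no common point. By Helly's theorem, some $d_s+1$ or fewer of them have none. One of these is $Y_s$, since $L\cap X_s\ne\emptyset$. If $X_s$ is also among them, form $\G_s$ by adding to $\G_{s-1}$ the at most $d_s-1$ members of $\ff$ involved. If not, let $\G_s$ consist of the at most $d_s$ members involved. In both cases a chain in $\cap\G_s$ has $v(x_s)\ge v_s$, and so $x_{s+1}\in X_{s+1}$. This proves the claim.

Suppose that the process stops because $L\cap X_s=\emptyset$. By Helly's theorem, either $d_s+1$ or fewer members have no common point in $R_s$, or $d_s$ or fewer have no common point in $X_s$. In the second case add $\G_{s-1}$ to them. Either way, we obtain at most $2+\sum_{i\le s}(d_i-1)\le q_0$ members with no common chain, a contradiction.
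\end{proof}

It remains to discuss the two hypotheses of Theorem \ref{thm-main}. A Helly theorem is necessary, and by itself it is not sufficient.

\begin{proposition}
\begin{itemize}
\item[(a)] Suppose that $\tau_{(f,\lambda)}\le c$ for all families with the $(q,q)$ property, where $c$ is a positive integer. If any $qc$ or fewer members of a finite family $\ff$ have an intersection of size at least $1$, then $f(\cap\ff)\ge\lambda$.
\item[(b)] For $d\ge2$ there is a monotone $f:\C_d\to\{0,1\}$ with $H(f,d,0)\le2d+2$ such that, for every $q$ and all sufficiently large $p$, the number $\tau_{(f,1)}$ is unbounded on families with the $(p,q)$ property.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The intersections of at most $c$ members of $\ff$ form a family with the $(q,q)$ property. So each of them contains one of $c$ sets $T_1,\dots,T_c$ of size at least $\lambda$. If for each $i$ some $F_i\in\ff$ did not contain $T_i$, then $F_1\cap\dots\cap F_c$ would contain no $T_i$. Hence some $T_i$ lies in $\cap\ff$.

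(b) Let $f(K)=0$ if $K$ lies in a slab $\{x:|\langle x,u\rangle|\le1\}$ with $|u|=1$, and let $f(K)=1$ otherwise. Helly's theorem, applied with each of the two open halfspaces outside the slab, gives $H(f,d,0)\le2d+2$.

Take a triangle-free graph with no isolated vertices and arbitrarily large chromatic number. Assign pairwise non-parallel unit vectors $u_e$ to its edges. Give $\{x:\langle x,u_e\rangle\le1\}$ to one end of $e$ and $\{x:\langle x,-u_e\rangle\le1\}$ to the other. Let $K_i$ be the intersection of the halfspaces given to vertex $i$.

If $I$ contains an edge, then $f(K_I)=0$. If $I$ is independent and $|u|=1$, then one of $\pm u$, say $u$, is not an outer normal of a halfspace given to $I$. Then $(1+\delta)u\in K_I$ for small $\delta>0$, and it follows that $f(K_I)=1$. Thus $\tau_{(f,1)}$ is the chromatic number. On the other hand, the $(p,q)$ property holds once $p$ is at least the Ramsey number $R(3,q)$.
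\end{proof}

\section{Remarks}\label{sec-remarks}

If $q\ge F(f,d,\eps/2)$, then $(*)$ holds with $\lambda=1-\eps/2$ for large $N$. So Lemma \ref{lem-reduction} also recovers the range of $q$ in \cite{RS}.

The gain over that range can be arbitrarily large, even in the plane. Take $k$ pairwise disjoint edges of a convex polygon, and let $f$ be the indicator of meeting all of them. Then $H(f,2,0)=2$ and $C(f,2,0)\le k$, so Theorem \ref{thm-main} applies for $q\ge2$. For each $i$, take $n$ points on the $i$-th edge, and form the convex hull of each of them with the other $k-1$ edges. Some of these $kn$ sets have an intersection of size $1$ exactly when they come from different values of $i$. Hence $F(f,2,\eps)>k$. In particular the fractional Helly number can exceed the Helly number, a possibility raised in \cite{RS}.

\begin{problem}
What is the largest possible value of $F(f,d,0)$ when $H(f,d,0)\le h$ and $C(f,d,0)\le k$?
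\end{problem}

We have optimized the range of $q$, but not the constant $c$. For fixed $q\ge r$ one can take $p'=p$ in the proof of Lemma \ref{lem-reduction}, and then $c$ is polynomial in $p$. For smaller $q$ our bound passes through hypergraph Ramsey numbers.

\begin{problem}
Is $c$ bounded by a polynomial in $p$ for every fixed $q$ in the range of Theorem \ref{thm-main}?
\end{problem}

\end{document}
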